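# On the stability and convergence to local limit of nonlocal models discretized on arbitrary point clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replacing the interaction balls of a nonlocal model by polygons or by finitely many particles can destroy its local limit. A widely used remedy corrects the quadrature weights so that polynomials are treated exactly. The corrected operators are not symmetric, and for peridynamic systems they have no maximum principle. Their stability on scattered points has therefore remained open. We prove that the volume-weighted correction is stable and asymptotically compatible on arbitrary point clouds, as soon as the ratio of the horizon $\delta$ to the fill distance $h$ exceeds a fixed constant. The result covers nonlocal diffusion, bond-based peridynamics and state-based peridynamics on Lipschitz domains in any dimension. For bounded kernels and cubic exactness, the $L^2$ error is $\mathcal O(h)$ uniformly in $\delta$, with no regularity assumption on the solution. The equation of motion is stable and asymptotically compatible once a viscosity of order $h$ is added. The same theory restores the local limit for polygons with a bounded number of sides. Finally, we show that without volume weights the method can be unstable on quasi-uniform clouds, however large $\delta/h$ is.

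## 1. Introduction

Nonlocal models replace derivatives by integrals over a ball whose radius $\delta$ is called the horizon. They describe diffusion processes and, in peridynamics, the mechanics of solids [3, 16, 18]. As $\delta\to0$ they reduce to classical differential equations. A scheme with resolution $h$ is called asymptotically compatible (AC) if it converges to the nonlocal solution for fixed $\delta$, and to the local solution when $\delta$ vanishes as well [20].

In computations, the ball is replaced by a polygon [2] or by the particles that it contains [17]. Du, Xie and Yin [4] showed that polygons with a bounded number of sides are inconsistent with the local limit, and that convergence is recovered when the number of sides tends to infinity. For mesh-based polygons this requires $\delta/h\to\infty$, hence an unbounded number of interactions per point. Practical simulations keep $\delta/h$ fixed.

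Trask, You, Yu and Parks [22] proposed to restore consistency by choosing the quadrature weights at each particle through a least squares problem with polynomial constraints; see [21] for state-based models. The method performs well on irregular particle sets. To our knowledge, no proof of its stability for peridynamics on such sets is available. This is the question addressed here.

Figure 1 summarizes the problem. In it, $U$ is the meshfree solution, $u_\delta$ the nonlocal solution and $u_0$ the local solution.

$$
\begin{array}{ccc}
U & \xrightarrow{\qquad h\to0\qquad} & u_\delta\\[2mm]
 & \searrow\ {\scriptstyle \delta\to0,\ \ \delta\ge Mh} & \big\downarrow\ {\scriptstyle\delta\to0}\\[2mm]
 & & u_0
\end{array}
$$

*Figure 1. The convergence diagram. The vertical arrow is known [13]. The other two are proved here on arbitrary point clouds, with a constant $M$ independent of $\delta$, $h$ and the cloud.*

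The diagonal arrow allows $\delta/h$ to remain bounded. We prove it together with a stability estimate and error bounds that are uniform in $\delta$ (Theorem 3.11). We then establish the same diagram for the equation of motion (Theorem 3.12). These results follow from a theory, on the continuum level, of nonsymmetric perturbations that annihilate polynomials. That theory also applies to polygonal neighborhoods (Corollary 3.9).

Section 2 introduces the models and their approximations and reviews earlier results. Section 3 proves the convergence diagram. Section 4 shows that the volume weights cannot be omitted and discusses the scope of the theory. Conclusions are given in Section 5.

## 2. Background and notation

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and let $0<\delta\le1$. For $v:\mathbb R^d\to\mathbb R^N$, set

$$
\mathcal L_\delta v(x)=\delta^{-2}\int K(z)\big(v(x+\delta z)-v(x)\big)\,dz. \tag{2.1}
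$$

The nonlocal problem is $-\mathcal L_\delta u_\delta=f$ in $\Omega$, with the volume constraint $u_\delta=0$ outside $\Omega$. The local problem is $-\mathcal L_0u_0=f$ with $u_0\in H^1_0(\Omega)$, where $\mathcal L_0=\frac12\int K(z)(z\cdot\nabla)^2dz$. Loads are defined on all of $\mathbb R^d$.

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^d)$ and $\|\cdot\|_E$ for that of $L^2(E)$. The space of polynomials of degree at most $k$ is $\mathbb P_k$. Constants in $\lesssim$ and $\asymp$ depend only on $\Omega$ and on the fixed data of the model and the method. They never depend on $\delta$, $h$ or the point cloud.

### 2.1. Assumptions on the kernels

The kernel $K$ is integrable, even, supported in $\{|z|\le2\}$, and takes values in the symmetric matrices. We assume that, for some $c>0$,

$$
\int(1-\cos\xi\cdot z)K(z)\,dz\ \ge\ c\min(|\xi|^2,1)\,I\qquad\text{for all }\xi\in\mathbb R^d. \tag{2.2}
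$$

The main examples are built from a radial function $\gamma$ that is positive and $C^1$ for $0<|z|<1$, vanishes for $|z|\ge1$, and satisfies

$$
\int z_1^2\gamma\,dz=1,\qquad \gamma+|z||\nabla\gamma|\lesssim|z|^{-\beta},\qquad 0\le\beta\le\min(1,d-1). \tag{2.3}
$$

This includes the constant kernel and, for $d\ge2$, the peridynamic kernel $|z|^{-1}$. For a matrix-valued function $H$, put

$$
\mathcal K[H]v(x)=\int H(z)\big(v(x+\delta z)-v(x)\big)\,dz .
$$

With $e=z/|z|$, the operators of nonlocal diffusion and of linear state-based peridynamics are

$$
\delta^2\mathcal L_\delta=2\,\mathcal K[\gamma],\qquad
\delta^2\mathcal L_\delta=2(d+2)\mu\,\mathcal K[\gamma\, e\otimes e]+(\lambda-\mu)\,\mathcal K[\gamma z]\,\mathcal K[\gamma z^T]. \tag{2.4}
$$

Their local limits are $\Delta$ and $\mu\Delta+(\lambda+\mu)\nabla\operatorname{div}$. The bond-based model is the case $\lambda=\mu$. We assume $\mu>0$ and $d\lambda+2\mu>0$.

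Both operators have the form (2.1). To check (2.2), consider $m(\xi,a)=\int\gamma\,(e\cdot a)^2(1-\cos\xi\cdot z)\,dz$ for unit vectors $a$. It is positive for $\xi\ne0$, is comparable to $|\xi|^2$ near zero, and has a positive limit at infinity. The Cauchy–Schwarz inequality gives

$$
\Big(\int\gamma\,(z\cdot a)\sin(\xi\cdot z)\,dz\Big)^2\le 2d\,m(\xi,a).
$$

The peridynamic symbol is therefore at least $2\min\{(d+2)\mu,\ d\lambda+2\mu\}\,m(\xi,a)$. The diffusion case is simpler.

### 2.2. Motivation for studying corrected approximations

A quadrature with relative error $\varepsilon$ changes $\mathcal L_\delta$ by an operator of norm about $\varepsilon\delta^{-2}$. At fixed $\delta/h$, this is much larger than the smallest eigenvalue of $-\mathcal L_\delta$. Classical Nyström theory therefore gives no bound uniform in $\delta$. Energy arguments fail too, because the corrected weights are not symmetric.

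Earlier work avoids this difficulty in several ways.

- Leng, Tian, Trask and Foster [11, 12] use Fourier analysis to prove the AC property of reproducing kernel collocation on Cartesian grids.
- Scalar equations with positive weights can be treated by the maximum principle. See Ye and Tian [24] for point clouds, and Du, Xie, Yin and Zhang [5] for polygonal neighborhoods.
- Pflug, Stingl and Zetzmann [14] prove convergence of the meshfree state-based scheme for a fixed horizon. Yang and Yin [23] analyze a particular area correction.
- Han, Scott and Tian [8] obtain optimal rates for Galerkin approximations of parametrized variational problems.

Our argument is a perturbation argument in the spirit of Cordes [1]. If the quadrature error annihilates affine functions, it is bounded by $\varepsilon$ times second differences. Nonlocal solutions jump at $\partial\Omega$, so their second differences are not uniformly bounded there. We therefore weight them by the distance to the boundary, as is done for nondivergence equations [10].

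The sharp rates use a translation argument due to Savaré [15], and layer estimates of the kind used in homogenization [19]. Identifying nodal values with functions on cells is familiar from [6]. The time-dependent estimate follows the Laplace transform method of [7].

### 2.3. Nonlocal operators with corrected quadrature on point clouds

A *point cloud with resolution $h$* is a locally finite set of distinct nodes $x_j$, together with a partition of $\mathbb R^d$ into cells $V_j\subset\overline{B(x_j,h)}$ of volumes $m_j>0$. Any node set with fill distance $h$ qualifies, with its Voronoi cells. Only the nodes near $\Omega$ are used.

If $\beta>0$, we also assume $|x_i-x_j|\gtrsim h$ for $i\ne j$. For bounded kernels no separation is needed. Put

$$
\tau=h/\delta\le\tfrac18,\qquad
\varepsilon=\begin{cases}\tau,&\beta<d-1,\\ \tau\log(1/\tau),&\beta=d-1.\end{cases} \tag{2.5}
$$

Fix $k\ge1$ and a finite-dimensional space $\mathcal Q$ of functions on the punctured unit ball, each with $|q|+|z||\nabla q|$ bounded. We require $\mathcal Q$ to contain the constants and the entries of $H(z)z^\alpha$, $1\le|\alpha|\le k$, for every kernel $H$ appearing in the model (2.4). These entries have the required bounds by (2.3).

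Let $z_{ij}=(x_j-x_i)/\delta$, and call $x_j$ a neighbor of $x_i$ if $0<|z_{ij}|<1$. The weights $\omega_{ij}$ on the neighbors of $x_i$ solve

$$
\text{minimize }\sum_j\frac{\omega_{ij}^2}{m_j}\quad\text{subject to}\quad
\delta^{-d}\sum_j\omega_{ij}\,q(z_{ij})=\int_{|z|<1}q\,dz\quad\forall q\in\mathcal Q. \tag{2.6}
$$

When the cells have equal volumes, as for a perturbed lattice, this is the least squares principle of [22]. The operator $\mathcal L_h$ is obtained from (2.4) by replacing each $\mathcal K[H]$ with

$$
U\mapsto\delta^{-d}\sum_j\omega_{ij}H(z_{ij})(U_j-U_i).
$$

It agrees with $\mathcal L_\delta$ on $\mathbb P_k$. The discrete problem is

$$
-(\mathcal L_hU)_i=F_i\quad(x_i\in\Omega),\qquad U_i=0\quad(x_i\notin\Omega), \tag{2.7}
$$

where $F_i$ is the mean of $f$ over $V_i$. We write $U^\flat$ for the function equal to $U_j$ on $V_j$.

Let $D$ be the union of the cells whose nodes lie in $\Omega$. One can arrange $D=\Omega$ by forming Voronoi cells separately inside and outside $\Omega$; then $h$ bounds both fill distances.

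Until Section 3.4, $D$ may be any measurable set that differs from $\Omega$ only within distance $\delta$ of $\partial\Omega$. All constants are independent of $D$. Let $L^2_D$ be the space of $L^2$ functions that vanish outside $D$. Functions given on $D$ are extended by zero.

**Definition 2.1.** A linear map $P:L^2(\mathbb R^d)\to L^2_D$ is *$(\varepsilon,k)$-admissible* if the following hold for every $x\in\mathbb R^d$.

- (P1) $\|Pv\|_{B(x,\delta)}\le\varepsilon\delta^{-2}\|v\|_{B(x,7\delta)}$ for all $v$.
- (P2) If $B(x,7\delta)\subset D$, $p\in\mathbb P_k$ and $\mathcal L_\delta p$ is constant, then $Pp=0$ on $B(x,\delta)$.

Here $\varepsilon$ is any positive number. By (P1), $P$ also acts on polynomials. No symmetry or sign condition is imposed.

We shall use the seminorms $|v|_j=\|\min(|\xi|,\delta^{-1})^j\,\hat v\|$, so that $|v|_0=\|v\|$. From now on we abbreviate $\mathcal L=\mathcal L_\delta$ and $a(v,w)=(-\mathcal Lv,w)$. Plancherel's theorem and (2.2) give

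$$
\delta|v|_{j+1}\le|v|_j,\qquad|\mathcal Lv|_j\asymp|v|_{j+2},\qquad a(v,v)\asymp|v|_1^2, \tag{2.8}
$$

$$
|v|_1^2\asymp\delta^{-2}\int_{|z|<1}\|v(\cdot+\delta z)-v\|^2dz,\qquad\|v(\cdot+y)-v\|\le(|y|+2\delta)|v|_1. \tag{2.9}
$$

Split $v=v_{\rm lo}+v_{\rm hi}$ at the frequency $|\xi|=1/\delta$. Then $\|\nabla^jv_{\rm lo}\|\lesssim|v|_j$ and $\|v_{\rm hi}\|\le\delta^j|v|_j$. The Bramble–Hilbert lemma, applied to $v_{\rm lo}$, yields

$$
\int_{\mathbb R^d}\inf_{p\in\mathbb P_{j-1}}\|v-p\|^2_{B(x,9\delta)}\,dx\lesssim\delta^{d+2j}|v|_j^2. \tag{2.10}
$$

## 3. Discussion on the convergence diagram

### 3.1. Estimates on layers parallel to the boundary

Set $\varrho(x)=\delta+\operatorname{dist}(x,\mathbb R^d\setminus\Omega)$. Then $\{\varrho>2\delta\}\subset D$. For $t=\delta,2\delta,4\delta,\dots$, define the layers

$$
\Lambda_t=\{t\le\varrho<2t\}.
$$

Sums over $t$ run over the nonempty layers, so $t\lesssim1$.

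Let $t_*=C_*\delta$, with $C_*$ large depending on $d$ and $k$. Put $\Lambda_t^*=\{t/2<\varrho<4t\}$ if $t\ge t_*$, and $\Lambda_t^*=\{\varrho<4t_*\}$ otherwise. Each $\Lambda_t^*$ contains the $10\delta$-neighborhood of $\Lambda_t$. It is covered by boundedly many layers $\Lambda_{t'}$ with $t'\asymp t$. Define

$$
N_t(v)^2=\int_{\Lambda_t^*}\Big(\delta^{-2}\int_{|z|<1}|v(x+\delta z)-v(x)|^2dz+t^{-2}|v(x)|^2\Big)dx.
$$

**Lemma 3.1** (Hardy inequality). *For $v\in L^2_D$,*

$$
\|v\|^2+\|v/\varrho\|^2+\sum_tN_t(v)^2\lesssim|v|_1^2.
$$

*Proof.* By (2.9), it suffices to bound $\|v/\varrho\|$. Let $w$ be a standard mollification of $v$ at scale $\delta$. Then $\|\nabla w\|+\delta^{-1}\|v-w\|\lesssim|v|_1$, and $w$ vanishes outside the $2\delta$-neighborhood of $\Omega$.

Suppose first that $\delta$ is small. In a boundary chart where $\Omega=\{x_d>\phi(x')\}$, the function $w$ vanishes for $x_d\le\phi(x')-C\delta$. Above this graph, $\varrho\gtrsim x_d-\phi(x')+C\delta$. The one-dimensional Hardy inequality bounds $w/\varrho$ in the chart.

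Away from the boundary, or if $\delta$ is not small, we have $\varrho\gtrsim1$ on the support of $w$. There Poincaré's inequality applies. ∎

Consequently, the problem $-\mathcal Lu=f$ in $D$ has a unique solution $u=Sf\in L^2_D$, and

$$
|Sf|_1\lesssim\|\varrho f\|_D. \tag{3.1}
$$

We write $u_\delta^D=Sf$, so that $u_\delta^\Omega=u_\delta$.

**Lemma 3.2** (commutator). *Let $t\ge\delta$, and let $\zeta$ be a scalar function with $|\nabla^i\zeta|\lesssim t^{-i}$ for $i\le j+2$. Then*

$$
|[\mathcal L,\zeta]w|_j\lesssim\sum_{i=0}^{j+1}t^{\,i-j-2}|w|_i.
$$

*Proof.* We have

$$
[\mathcal L,\zeta]w(x)=\delta^{-2}\int K(z)\big(\zeta(x+\delta z)-\zeta(x)\big)w(x+\delta z)\,dz.
$$

For $j=0$, write $w(x+\delta z)=(w(x+\delta z)-w(x))+w(x)$. The first part contributes $Ct^{-1}|w|_1$, by (2.9). The second contributes $Ct^{-2}\|w\|$, because $K$ is even.

For $j\ge1$, split $w=w_{\rm lo}+w_{\rm hi}$. The high-frequency part contributes at most

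$$
C\delta^{-j-1}t^{-1}\|w_{\rm hi}\|\le Ct^{-1}|w|_{j+1}.
$$

For the low-frequency part, differentiate $j$ times. Then apply the case $j=0$ to each term $[\mathcal L,\nabla^i\zeta]\nabla^{j-i}w_{\rm lo}$. ∎

The next lemma is the basic estimate. It does not require $\varepsilon$ to be small.

**Lemma 3.3** (layer estimate). *Let $P$ be $(\varepsilon,k)$-admissible and let $v\in L^2_D$. Suppose that $\mathcal Lv=g+\varphi$ in $D$, where $g\in L^2_D$, $\varphi\in L^2(\mathbb R^d)$, and $\varphi=0$ if $k=1$. Then*

$$
\|Pv\|_{\Lambda_t}\lesssim\varepsilon\Big(\|g\|_{\Lambda_t^*}+\delta N_t(\varphi)+(\delta/t)^{k-1}t^{-1}N_t(v)\Big). \tag{3.2}
$$

*Proof.* If $t<t_*$, then (P1) gives $\|Pv\|_{\Lambda_t}\lesssim\varepsilon\delta^{-2}\|v\|_{\Lambda_t^*}\lesssim\varepsilon t^{-1}N_t(v)$. So let $t\ge t_*$, and put $G=\|g\|_{\Lambda_t^*}+\delta N_t(\varphi)$.

*Step 1: interior regularity.* Choose cutoffs $\zeta_1,\dots,\zeta_{k+1}$ with $|\nabla^i\zeta_j|\lesssim t^{-i}$ and with the following properties.

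- The $\delta$-neighborhood of $\operatorname{supp}\zeta_1$ lies in $\Lambda_t^*\subset D$.
- $\zeta_j=1$ within distance $2\delta$ of $\operatorname{supp}\zeta_{j+1}$.
- $\zeta_{k+1}=1$ within distance $10\delta$ of $\Lambda_t$.

By (2.9), $|\zeta_jv|_i\lesssim t^{1-i}N_t(v)$ for $i=0,1$, and likewise for $\varphi$. For $j\ge2$, we have on all of $\mathbb R^d$

$$
\mathcal L(\zeta_jv)=\zeta_j(g+\varphi)+[\mathcal L,\zeta_j](\zeta_{j-1}v).
$$

By (2.8) and Lemma 3.2,

$$
|\zeta_jv|_2\lesssim\|g\|_{\Lambda_t^*}+tN_t(\varphi)+t^{-1}N_t(v)\qquad(j\ge2). \tag{3.3}
$$

For $3\le i\le j$, the same identity gives

$$
\delta^{i-2}|\zeta_jv|_i\lesssim G+\sum_{l=0}^{i-1}\delta^{i-2}t^{\,l-i}|\zeta_{j-1}v|_l.
$$

Using (3.3) for $l=2$ and induction on $i$, we obtain

$$
\delta^{i-2}|\zeta_jv|_i\lesssim G+(\delta/t)^{i-2}t^{-1}N_t(v). \tag{3.4}
$$

When $\varphi=0$, (3.3) shows that this also holds for $i=2$.

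*Step 2: polynomial approximation.* Let $x$ lie within distance $\delta$ of $\Lambda_t$. Put $B=B(x,7\delta)$ and $B'=B(x,9\delta)$. Let $p\in\mathbb P_k$ be the best approximation of $v$ in $L^2(B')$.

The map $p\mapsto\mathcal Lp$, taken modulo constants, is linear on the finite-dimensional space $\mathbb P_k$. By scaling, there is $\tilde p\in\mathbb P_k$ such that $\mathcal L\tilde p$ is constant and

$$
\|p-\tilde p\|_B\lesssim\delta^2\inf_c\|\mathcal Lp-c\|_B\lesssim\delta^2\inf_c\|\mathcal Lv-c\|_B+\|v-p\|_{B'}.
$$

By (P2), $Pv=P(v-\tilde p)$ on $B(x,\delta)$. Hence (P1) gives

$$
\|Pv\|_{B(x,\delta)}\lesssim\varepsilon\Big(\delta^{-2}\|v-p\|_{B'}+\|g\|_B+\inf_c\|\varphi-c\|_B\Big).
$$

Square this inequality, integrate in $x$, and apply (2.10) to $\zeta_{k+1}v$ and to $\zeta_{k+1}\varphi$. The result is

$$
\|Pv\|_{\Lambda_t}\lesssim\varepsilon\big(\delta^{k-1}|\zeta_{k+1}v|_{k+1}+G\big).
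$$

Estimate (3.4) with $i=j=k+1$ completes the proof. ∎

We shall often apply (3.2) with a function $g$ that contains $Pv$ itself. We then sum over $t$ in a weighted $\ell^1$ or $\ell^2$ norm whose weights change by a bounded factor from one layer to the next. For small $\varepsilon$, the term $\varepsilon\|Pv\|_{\Lambda_t^*}$ is absorbed by the left side. All these sums are finite.

### 3.2. Stability and local limit of the perturbed operators

In this subsection, $\varepsilon_0>0$ is a sufficiently small constant depending only on $\Omega$, $K$ and $k$.

#### 3.2.1. Uniform stability

**Theorem 3.4.** *Let $P$ be $(\varepsilon,1)$-admissible with $\varepsilon\le\varepsilon_0$. For every $f\in L^2_D$, the problem $-(\mathcal L+P)v=f$ in $D$ has a unique solution $v\in L^2_D$. It satisfies*

$$
\|v\|+|v|_1\lesssim\|\varrho f\|_D.
$$

*Proof.* Apply (3.2) to $Sg$ with $k=1$. Multiply by $t$ and sum the squares. Lemma 3.1 and (3.1) give

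$$
\|\varrho\,PSg\|\lesssim\varepsilon\big(\|\varrho g\|+|Sg|_1\big)\lesssim\varepsilon\|\varrho g\|.
$$

With $v=Sg$, the problem becomes $(I-PS)g=f$. For small $\varepsilon$, a Neumann series solves it with $\|\varrho g\|\le2\|\varrho f\|$. ∎

#### 3.2.2. The boundary layer

**Lemma 3.5.** *Let $P$ be $(\varepsilon,2)$-admissible with $\varepsilon\le\varepsilon_0$; the case $P=0$ is allowed. Let $\ell\ge\delta$ and $v\in L^2_D$, and put*

$$
A=\|(\mathcal L+P)v\|_D+\ell^{-2}\|v\|.
$$

*Then $|v|_1\lesssim\ell A$, and $N_t(v)\lesssim(t\ell)^{1/2}A$ for all $t$.*

*Proof. Step 1.* We first show that every $u\in L^2_D$ satisfies

$$
N_t(u)^2\lesssim t\,\|\mathcal Lu\|_D\,|u|_1. \tag{3.5}
$$

Since $|u|_1\lesssim\|\mathcal Lu\|_D$, Lemma 3.1 settles the case $t\gtrsim1$. For small $t$, use a fixed partition of unity near $\partial\Omega$. It suffices to bound $N_t(w)$ for $w=\chi u$, where $\chi$ is smooth and supported in one boundary chart. By (2.9) and Lemma 3.2,

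$$
|w|_1\lesssim|u|_1,\qquad\|\mathcal Lw\|_D\lesssim\|\mathcal Lu\|_D.
$$

Translate $w$ into the domain, along the axis of the chart, by a distance $Ct$. For large $C$, the translate $w'$ belongs to $L^2_D$ and vanishes within distance $\delta$ of $\Lambda_t^*$. Translation invariance gives $a(w',w')=a(w,w)$. Hence, by (2.9),

$$
a(w-w',w-w')=2\operatorname{Re}a(w,w-w')\le2\|\mathcal Lw\|_D\|w-w'\|\lesssim t\,\|\mathcal Lu\|_D|u|_1.
$$

Finally, $N_t(w)=N_t(w-w')\lesssim|w-w'|_1$ by Lemma 3.1. This proves (3.5).

*Step 2.* Put $r=Pv$, $t_1=(\delta\ell)^{1/2}$ and $X=\|\min(\varrho,t_1)\,r\|$. Write $v=v'+v''$, where $v''\in L^2_D$ solves

$$
(\ell^{-2}-\mathcal L)v''=r\,\mathbf 1_{\{\varrho\le t_1\}}\quad\text{in }D.
$$

Lemma 3.1 gives $|v''|_1\lesssim X$. The other part satisfies $\|(\ell^{-2}-\mathcal L)v'\|_D\le A+X/t_1$. The energy estimate then gives

$$
\ell^{-1}|v'|_1+\|\mathcal Lv'\|_D\lesssim A+X/t_1.
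$$

Apply (3.5) to $v'$ and Lemma 3.1 to $v''$. We obtain

$$
|v|_1\lesssim\ell(A+X/t_1),\qquad N_t(v)\lesssim(t/\delta)^{1/2}(t_1A+X). \tag{3.6}
$$

Now use (3.2) with $k=2$, $\varphi=0$ and $g=(\mathcal L+P)v-r$. Summing with the weights $\min(t,t_1)$ gives

$$
X\lesssim\varepsilon\Big(X+t_1A+\Big(\sum_t(\delta/t)^2N_t(v)^2\Big)^{1/2}\Big)\lesssim\varepsilon(X+t_1A).
$$

Thus $X\lesssim t_1A$, and the lemma follows from (3.6). ∎

Taking $P=0$ and $\ell=1$, we find $\|S\psi\|_{\Lambda_t}\lesssim t^{3/2}\|\psi\|_D$. Since $S$ is self-adjoint, duality gives

$$
\|Sr\|\lesssim\sum_tt^{3/2}\|r\|_{\Lambda_t}. \tag{3.7}
$$

#### 3.2.3. Error estimates uniform in the horizon

Put $\Theta=1+|\log\delta|$ if $k=2$, and $\Theta=1$ if $k\ge3$.

**Theorem 3.6.** *Let $P$ be $(\varepsilon,k)$-admissible with $k\ge2$ and $\varepsilon\le\varepsilon_0$. Let $f\in H^1(\mathbb R^d)$, and let $v\in L^2_D$ solve $-(\mathcal L+P)v=f$ in $D$. Then*

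$$
|v-u^D_\delta|_1\lesssim\varepsilon\delta^{1/2}\|f\|_{H^1},\qquad\|v-u_\delta^D\|\lesssim\varepsilon\delta\,\Theta\,\|f\|_{H^1}.
$$

*Proof.* With $r=Pv$, we have $v-u_\delta^D=Sr$ and $\mathcal Lv=-r-f$ in $D$. Theorem 3.4 and Lemma 3.5 with $\ell=1$ give $N_t(v)\lesssim t^{1/2}\|f\|$. Therefore (3.2) becomes

$$
\|r\|_{\Lambda_t}\lesssim\varepsilon\Big(\|r\|_{\Lambda_t^*}+\delta N_t(f)+(\delta/t)^{k-1}t^{-1/2}\|f\|\Big). \tag{3.8}
$$

Note that $\sum_tt^2N_t(f)^2\lesssim\|f\|_{H^1}^2$.

Summing (3.8) in $\ell^2$ with weights $t$ gives $\|\varrho r\|\lesssim\varepsilon\delta^{1/2}\|f\|_{H^1}$. The first estimate follows from (3.1).

Summing (3.8) in $\ell^1$ with weights $t^{3/2}$ gives

$$
\sum_tt^{3/2}\|r\|_{\Lambda_t}\lesssim\varepsilon\delta\Big(1+\sum_t(\delta/t)^{k-2}\Big)\|f\|_{H^1}\lesssim\varepsilon\delta\,\Theta\,\|f\|_{H^1}.
$$

The second estimate follows from (3.7). ∎

The same tools give a rate for the vertical arrow in Figure 1.

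**Proposition 3.7.** *For $f\in H^1(\mathbb R^d)$, we have $\|u_\delta^D-u_0\|\lesssim\delta\|f\|_{H^1}$.*

*Proof.* Let first $D=\Omega$ and $\delta\le1/2$. The operator $P=\mathbf 1_\Omega(\mathcal L_{2\delta}-\mathcal L_\delta)$ is $(C,3)$-admissible, because both operators agree with $\mathcal L_0$ on cubics. The difference $u_{2\delta}-u_\delta$ solves the problem with horizon $2\delta$ and load $Pu_\delta$.

The layers for the two horizons are comparable. Thus (3.7), Lemma 3.3 and Lemma 3.5 give

$$
\|u_{2\delta}-u_\delta\|\lesssim\sum_tt^{3/2}\big(\delta N_t(f)+\delta^2t^{-5/2}\|f\|\big)\lesssim\delta\|f\|_{H^1}.
$$

Summing over the horizons $2^{-j}\delta$ produces an $L^2$ limit at distance $\mathcal O(\delta)\|f\|_{H^1}$ from $u_\delta$. The limit vanishes outside $\Omega$. By (3.1) and Fatou's lemma in Fourier space, it lies in $H^1(\mathbb R^d)$, hence in $H^1_0(\Omega)$. Testing with functions in $C_c^\infty(\Omega)$ identifies it as $u_0$.

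For general $D$, put $D'=D\cap\Omega$. Then $u_\delta^{D'}$ is the Galerkin projection of $u_\delta^D$ onto $L^2_{D'}$. For every $\psi$,

$$
|S\psi-\mathbf 1_{D'}S\psi|_1\le\delta^{-1}\|S\psi\|_{\{\varrho\le2\delta\}}\lesssim\delta^{1/2}\|\psi\|.
$$

Céa's lemma and the Aubin–Nitsche argument give $\|u_\delta^D-u_\delta^{D'}\|\lesssim\delta\|f\|$. The same bound holds with $\Omega$ in place of $D$, which completes the proof. ∎

#### 3.2.4. Location of the spectrum

For $\kappa\in\mathbb C$, let $\operatorname{d}(\kappa)$ be the distance from $\kappa$ to $(-\infty,0]$.

**Theorem 3.8.** *Let $P$ be $(\varepsilon,3)$-admissible with $\varepsilon\le\varepsilon_0$. For all $\kappa\in\mathbb C$ and all complex-valued $v\in L^2_D$,*

$$
\operatorname{d}(\kappa)\|v\|\lesssim\|(\kappa-\mathcal L-P)v\|_D+\varepsilon|\kappa|\min\big(\delta|\kappa|^{1/2},1\big)\|v\|. \tag{3.9}
$$

*Proof.* Put $f=(\kappa-\mathcal L-P)v$ on $D$ and $r=Pv$. We may assume $\kappa\ne0$ and $\|f\|\le|\kappa|\|v\|$, since otherwise (3.9) is trivial. As $a(v,v)\ge0$, testing with $v$ gives

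$$
\operatorname{d}(\kappa)\|v\|^2\le\|f\|\|v\|+|(r,v)|. \tag{3.10}
$$

Let $\ell=|\kappa|^{-1/2}$. If $\ell<\delta$, then $\|r\|\lesssim\varepsilon\delta^{-2}\|v\|\le\varepsilon|\kappa|\|v\|$, and (3.9) follows.

Suppose that $\ell\ge\delta$. Lemma 3.5 applies with $A\lesssim\ell^{-2}\|v\|$, so

$$
|v|_1\lesssim\ell^{-1}\|v\|,\qquad N_t(v)\lesssim t^{1/2}\ell^{-3/2}\|v\|. \tag{3.11}
$$

In particular, $\|v\|_{\Lambda_t}\lesssim(t/\ell)^{3/2}\|v\|$. For a nonnegative sequence $(b_t)$, define

$$
Y(b_t)=\sum_{t\le\ell}(t/\ell)^{3/2}b_t+\Big(\sum_{t>\ell}b_t^2\Big)^{1/2}.
$$

Then $|(r,v)|\lesssim Y(\|r\|_{\Lambda_t})\|v\|$. Moreover, $Y$ is bounded by a constant times the $\ell^2$ norm, and shifting the index changes it by a bounded factor.

Apply (3.2) with $k=3$, $g=-r-f$ and $\varphi=\kappa v$. After absorption,

$$
Y(\|r\|_{\Lambda_t})\lesssim\varepsilon\Big(\|f\|+\delta\ell^{-2}|v|_1+Y\big(\delta^2t^{-3}N_t(v)\big)\Big).
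$$

By (3.11), each of the last two terms is at most $C\delta\ell^{-3}\|v\|$. Substituting in (3.10) proves (3.9). ∎

### 3.3. AC property with polygonal interaction neighborhoods

Let $\mathcal N_x$ be neighborhoods depending measurably on $x$, with

$$
B(x,(1-\tau)\delta)\subset\mathcal N_x\subset B(x,\delta).
$$

Inscribed regular $n$-gons have $\tau=1-\cos(\pi/n)$. Write $z=(y-x)/\delta$, and define $q_x\in\mathcal Q$ by

$$
\delta^{-d}\int_{\mathcal N_x}q_x(z)q(z)\,dy=\int_{|z|<1}q\,dz\qquad\forall q\in\mathcal Q.
$$

Let $\widetilde{\mathcal L}$ be obtained from (2.4) by replacing each kernel $H(z)$ with $\mathbf 1_{\mathcal N_x}(y)\,q_x(z)H(z)$.

**Corollary 3.9.** *Let $k\ge2$ and $f\in H^1(\mathbb R^d)$. If $\tau$ is below a constant independent of $\delta$, the problem $-\widetilde{\mathcal L}v=f$ in $\Omega$ has a unique solution $v\in L^2_\Omega$. It satisfies*

$$
\|v-u_\delta\|\lesssim\tau\delta\,\Theta\|f\|_{H^1},\qquad\|v-u_0\|\lesssim\delta\,\Theta\|f\|_{H^1}.
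$$

*Proof.* The bilinear form defining $q_x$ differs from the inner product of $L^2(\{|z|<1\})$ by $\mathcal O(\tau)$ on $\mathcal Q$. Since $1\in\mathcal Q$, we get $q_x=1+\mathcal O(\tau)$. The change in each kernel is therefore dominated by a function of $z$ with $L^1$ norm $\mathcal O(\tau)$.

Also, $\widetilde{\mathcal L}=\mathcal L$ on $\mathbb P_k$. Hence $\mathbf 1_\Omega(\widetilde{\mathcal L}-\mathcal L)$ is $(C\tau,k)$-admissible. Apply Theorems 3.4 and 3.6 and Proposition 3.7. ∎

Thus a fixed number of sides suffices after the correction, in contrast with the uncorrected operators of [4].

### 3.4. AC property on arbitrary point clouds

We return to the setting of Section 2.3, with $\varepsilon$ given by (2.5).

**Lemma 3.10.** *If $\tau$ is sufficiently small, the weights (2.6) exist. Moreover, there are a $(C\varepsilon,k)$-admissible operator $P$ and an isomorphism $J$ of $L^2_D$ such that*

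$$
\|Jv-v\|\lesssim h|v|_1\le\tau\|v\|, \tag{3.12}
$$

*and such that every nodal vector $U$ vanishing outside $\Omega$ satisfies*

$$
(\mathcal L_hU)^\flat=(\mathcal L+P)J^{-1}U^\flat\quad\text{in }D. \tag{3.13}
$$

*Proof. Step 1: comparison of kernels.* Let $H$ be one of the kernels in (2.4). For $x\in V_i$ and $y\in V_j$, put $z=(y-x)/\delta$. Then $|z-z_{ij}|\le2\tau$. With the convention $H(z_{ii})=0$, we have

$$
|H(z_{ij})-H(z)|\lesssim
\begin{cases}
|z|^{-\beta},&|z|\le4\tau,\\
\tau|z|^{-\beta-1},&4\tau<|z|<1-2\tau,\\
1,&\big||z|-1\big|\le2\tau.
\end{cases}
$$

The difference vanishes elsewhere. The first case uses the separation of the nodes when $\beta>0$. The right side has integral $\mathcal O(\varepsilon)$.

The same estimate with $\beta=0$ applies to products of elements of $\mathcal Q$. Hence the form $\delta^{-d}\sum_jm_jq(z_{ij})q'(z_{ij})$ differs from the $L^2$ inner product on $\mathcal Q$ by $\mathcal O(\varepsilon)$. By Lagrange multipliers, (2.6) has the unique solution

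$$
\omega_{ij}=m_jq_i(z_{ij}),\qquad q_i\in\mathcal Q,\qquad q_i=1+\mathcal O(\varepsilon).
$$

Define $\widetilde H(x,y)=q_i(z_{ij})H(z_{ij})$ on $V_i\times V_j$ if $x_j$ is a neighbor of $x_i$, and $\widetilde H=0$ otherwise. Then

$$
|\widetilde H(x,y)-H(z)|\le E(z),\qquad\operatorname{supp}E\subset\{|z|\le2\},\qquad\|E\|_{L^1}\lesssim\varepsilon. \tag{3.14}
$$

Let $\widetilde{\mathcal L}$ be obtained from (2.4) by replacing $\mathcal K[H]$ with

$$
w\mapsto\delta^{-d}\int\widetilde H(x,y)\big(w(y)-w(x)\big)\,dy.
$$

Then $\widetilde{\mathcal L}U^\flat=(\mathcal L_hU)^\flat$. By (3.14) and Young's inequality, $\widetilde{\mathcal L}-\mathcal L$ has range at most $4\delta$. Its norm is $\mathcal O(\varepsilon\delta^{-2})$, both on $L^2$ and on $L^\infty$.

*Step 2: reconstruction of polynomials.* Let $\pi_j$ be the orthogonal projection of $L^2(B(x_j,\delta))$ onto $\mathbb P_k$. Define

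$$
Jv(x)=v(x)-(\pi_jv)(x)+(\pi_jv)(x_j)\qquad(x\in V_j\subset D),
$$

and $Jv=v$ outside $D$. For $p\in\mathbb P_k$, the function $Jp$ equals $p(x_j)$ on each cell $V_j\subset D$. The inverse inequality for polynomials gives

$$
|Jv(x)-v(x)|\lesssim\tau\delta^{-d/2}\inf_c\|v-c\|_{B(x,2\delta)}.
$$

Together with (2.10), this proves (3.12). In particular, $J$ is invertible on $L^2_D$ for small $\tau$.

*Step 3.* Set

$$
P=\mathbf 1_D(\widetilde{\mathcal L}J-\mathcal L)=\mathbf 1_D\big((\widetilde{\mathcal L}-\mathcal L)J+\mathcal L(J-I)\big).
$$

Then (3.13) holds, and Steps 1 and 2 give (P1). If $B(x,7\delta)\subset D$ and $p\in\mathbb P_k$, then on $B(x,\delta)$

$$
\widetilde{\mathcal L}Jp=(\mathcal L_hp)^\flat=(\mathcal Lp)^\flat.
$$

This equals $\mathcal Lp$ when $\mathcal Lp$ is constant, which is (P2). ∎

We can now prove the main result.

**Theorem 3.11.** *Consider either model in (2.4). There is a constant $M$ such that the following statements hold for every $\delta\le1$ and every point cloud with $Mh\le\delta$.*

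*(i) Stability. Problem (2.7) is uniquely solvable, and*

$$
\|U^\flat\|+|U^\flat|_1\lesssim\|\varrho F^\flat\|_D.
$$

*(ii) Error estimates. If $k\ge2$ and $f\in H^1(\mathbb R^d)$, then*

$$
\|U^\flat-u_\delta^D\|\lesssim\varepsilon\delta\,\Theta\|f\|_{H^1},\qquad\|U^\flat-u_0\|\lesssim\delta\,\Theta\|f\|_{H^1}.
$$

*In particular, if $D=\Omega$, $k\ge3$ and $\beta<d-1$, then*

$$
\|U^\flat-u_\delta\|\le Ch\|f\|_{H^1},\quad\text{with }C\text{ independent of }\delta.
$$

*(iii) AC property. Let $k\ge2$ and $f\in L^2(\mathbb R^d)$. Along any sequence of clouds and horizons with $h\to0$, $\delta\ge Mh$ and $\delta\to\delta_\infty\in[0,1]$, we have $U^\flat\to u_{\delta_\infty}$ in $L^2$.*

*(iv) Smooth solutions. Let $u$ have bounded derivatives up to order $k+1$ on $\mathbb R^d$. Suppose that $\mathcal L_hU=\mathcal L_\delta u$ at the nodes in $\Omega$, and $U=u$ at the other nodes. Then the nodal error $W_j=U_j-u(x_j)$ satisfies*

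$$
\|W^\flat\|+|W^\flat|_1\lesssim\varepsilon\delta^{k-1}\|u\|_{C^{k+1}}.
$$

*If $k\ge3$ and $\mathcal L_\delta u$ is replaced by $\mathcal L_0u$, the bound is $C\delta^2\|u\|_{C^4}$.*

*Proof.* Choose $M$ so that Lemma 3.10 applies and $C\varepsilon\le\varepsilon_0$.

(i) If $U$ solves (2.7), then $v=J^{-1}U^\flat$ solves $-(\mathcal L+P)v=F^\flat$ in $D$. By Theorem 3.4, $|v|_1\lesssim\|\varrho F^\flat\|_D$. By (3.12) and (2.8), $|U^\flat|_1\lesssim|v|_1$. This proves the estimate. The linear system is square, so it is uniquely solvable.

(ii) We first note that $\|f-F^\flat\|\lesssim h\|\nabla f\|$, whatever the shape of the cells. Indeed, averaging over cells is an $L^2$ contraction, so $f$ may be replaced by its mollification at scale $h$. The oscillation of the mollified function on the cell containing $x$ is at most $Ch$ times the mean of $|\nabla f|$ over $B(x,3h)$.

By Theorem 3.4, replacing $F^\flat$ with $f$ therefore changes $v$ by at most $Ch\|f\|_{H^1}$. By (3.12), $\|U^\flat-v\|\lesssim h\|f\|$. Since $h\le\varepsilon\delta$, Theorem 3.6 and Proposition 3.7 give (ii).

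(iii) By (i) and density, we may assume $f\in H^1$. The case $\delta_\infty=0$ then follows from (ii). If $\delta_\infty>0$, then $\varepsilon\to0$, so $U^\flat-u_\delta^D\to0$. The operators $-\mathbf 1_D\mathcal L_\delta\mathbf 1_D+(1-\mathbf 1_D)$ are uniformly coercive and converge strongly. Their inverses therefore converge strongly, and $u_\delta^D\to u_{\delta_\infty}$.

(iv) Normalize $\|u\|_{C^{k+1}}=1$. Let $w$ be $u$ minus its Taylor polynomial of degree $k$ at $x_i$. The truncation error at $x_i$ is $(\mathcal L_hw)_i-\mathcal Lw(x_i)$. Within distance $\mathcal O(\delta)$ of $x_i$, we have $|w|+\delta|\nabla w|\lesssim\delta^{k+1}$. For almost every $x\in V_i$, Step 1 of Lemma 3.10 and the bound on $\nabla w$ give

$$
|(\mathcal L_hw)_i-\mathcal Lw^\flat(x)|\lesssim\varepsilon\delta^{k-1},\qquad|\mathcal Lw^\flat(x)-\mathcal Lw(x_i)|\lesssim h\delta^{k-2}.
$$

Now apply (i) to $W$. For the last assertion, use exactness on cubics and $|\mathcal L_\delta u-\mathcal L_0u|\lesssim\delta^2\|u\|_{C^4}$. ∎

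### 3.5. Time-dependent problems

Consider the equation of motion with a Kelvin–Voigt viscosity $\nu\ge0$:

$$
\ddot U=\mathcal L_h(U+\nu\dot U)+F\quad\text{at the nodes in }\Omega,\qquad U(0)=\dot U(0)=0. \tag{3.15}
$$

As before, $U=0$ at the other nodes, and $F$ consists of the cell means of $f\in L^2(0,T;L^2)$. Below, $\mathcal L_h$ denotes the resulting square matrix. Nodal vectors are identified with piecewise constant functions on $D$.

**Theorem 3.12.** *Let $k\ge3$. There are constants $M$ and $C_1$ such that the following statements hold whenever $Mh\le\delta\le1$.*

*(i) The semigroups generated by $\mathcal L_h$ are uniformly bounded and analytic in $L^2$.*

*(ii) If $\nu\ge C_1\varepsilon\delta$, then for every $T>0$,*

$$
\|\dot U\|_{L^2(0,T;L^2)}\lesssim T\|f\|_{L^2(0,T;L^2)}.
$$

*(iii) Suppose in addition that $h\to0$, $\nu\to0$ and $\delta\to\delta_\infty\in[0,1]$. Then $\dot U\to\dot u$ in $L^2(0,T;L^2)$. Here $u$ solves the undamped equation $\ddot u=\mathcal L_{\delta_\infty}u+f$ in $\Omega$, with zero initial data and the homogeneous Dirichlet constraint.*

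For $\beta<d-1$, the required viscosity is simply $C_1h$.

*Proof.* We first transfer (3.9) to $\mathcal L_h$:

$$
\operatorname{d}(\kappa)\|U\|\lesssim\|(\kappa-\mathcal L_h)U\|+\varepsilon|\kappa|\min\big(\delta|\kappa|^{1/2},1\big)\|U\|. \tag{3.16}
$$

We may assume $\kappa\ne0$ and $\|(\kappa-\mathcal L_h)U\|\le|\kappa|\|U\|$. Put $v=J^{-1}U$, so that $\|v\|\asymp\|U\|$ and

$$
(\kappa-\mathcal L-P)v=(\kappa-\mathcal L_h)U-\kappa(J-I)v\quad\text{in }D.
$$

If $\delta|\kappa|^{1/2}\le1$, then Lemma 3.5 with $\ell=|\kappa|^{-1/2}$ gives $|v|_1\lesssim|\kappa|^{1/2}\|v\|$. In all cases, (3.12) therefore yields

$$
\|(J-I)v\|\lesssim\tau\min\big(\delta|\kappa|^{1/2},1\big)\|v\|.
$$

Now (3.16) follows from Theorem 3.8.

(i) If $\operatorname{Re}\kappa\ge0$, then $\operatorname d(\kappa)=|\kappa|$. For large $M$, (3.16) gives $\|(\kappa-\mathcal L_h)^{-1}\|\lesssim|\kappa|^{-1}$. This is the standard criterion for a bounded analytic semigroup.

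(ii) Extend $f$ by zero after time $T$. Let $s=\sigma+i\theta$ with $\sigma>0$. The Laplace transform of (3.15) is

$$
(\kappa-\mathcal L_h)\widehat U=\frac{\widehat F}{1+\nu s},\qquad\kappa=\frac{s^2}{1+\nu s}.
$$

We claim that every solution of this algebraic equation satisfies

$$
|s|\,\|\widehat U\|\lesssim\sigma^{-1}\|\widehat F\|. \tag{3.17}
$$

If $|\theta|<\sigma$, then $\operatorname{Re}\kappa\ge0$. The bound in (i) gives $|s|^2\|\widehat U\|\lesssim\|\widehat F\|$, which implies (3.17).

If $|\theta|\ge\sigma$, then

$$
|\operatorname{Im}\kappa|=\frac{|\theta|\,(2\sigma+\nu|s|^2)}{|1+\nu s|^2},\qquad
\frac{|\operatorname{Im}\kappa|}{|\kappa|}\ge\frac{\nu|\theta|}{|1+\nu s|}\gtrsim\min(\nu|s|,1).
$$

Also $|\kappa|\le|s|^2$. For large $C_1$ and $M$, the last term of (3.16) can therefore be absorbed. Since $|1+\nu s|\,|\operatorname{Im}\kappa|\ge\sigma|\theta|\gtrsim\sigma|s|$, we obtain (3.17) again.

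Estimate (3.17) excludes exponentially growing modes, so the Laplace transform exists for every $\sigma>0$. Plancherel's theorem on the line $\sigma=1/T$ proves (ii).

(iii) Fix $s$ on this line. Let $\widehat u$ solve $(s^2-\mathcal L_{\delta_\infty})\widehat u=\widehat f$, and let $W$ solve (2.7) with the load $\widehat f-s^2\widehat u$. By Theorem 3.11(iii), $W\to\widehat u$ in $L^2$.

Since $\kappa\to s^2$, it follows that $(\kappa-\mathcal L_h)(\widehat U-W)\to0$. By (3.17), the inverses of $\kappa-\mathcal L_h$ are uniformly bounded. Hence $\widehat U\to\widehat u$. Dominated convergence in $\theta$, based on (3.17), and Plancherel's theorem finish the proof. ∎

## 4. Necessity of the volume weights and discussions

### 4.1. Loss of stability with equal weights

It is natural to ask whether the volumes $m_j$ in (2.6) can be replaced by a constant on every quasi-uniform cloud. The answer is negative, already in one dimension.

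**Theorem 4.1.** *Consider nonlocal diffusion with $d=1$, the constant kernel and $\mathcal Q=\mathbb P_2$. Let the weights minimize $\sum_j\omega_{ij}^2$ under the constraints in (2.6). For every bounded interval $\Omega$ and every $\delta>0$, there are clouds with $h\to0$ and bounded ratio of largest to smallest spacing, and nodal vectors $U$ vanishing outside $\Omega$, such that*

$$
\max_{x_i\in\Omega}|(\mathcal L_hU)_i|\to0\qquad\text{and}\qquad\|U^\flat\|\to1.
$$

*Proof.* Scale so that $\delta=1$. Let $n$ be a positive measure on $\mathbb R$ that charges at least three points of every window $(x-1,x+1)$. Define $q_x\in\mathbb P_2$ by

$$
\int_{(x-1,x+1)}q_x\,p\,dn=\int_{x-1}^{x+1}p\,dy\qquad\forall p\in\mathbb P_2.
$$

Let $T_n$ be the integral operator on $L^2(\Omega,n)$ with kernel $\frac12q_x(y)\mathbf 1_{\{|x-y|<1\}}$. Thus $T_nu(x)$ is the mean over the window of the $n$-weighted quadratic fit $p$ to $u$, where $u$ is extended by zero. This mean equals $p(x)+p''/6$.

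Let $\mathcal D(n)$ be the Fredholm series for $\det(I-T_n)$. For a bounded kernel, it vanishes exactly when $1$ is an eigenvalue [9]. For Lebesgue measure, $\|T_n\|<1$, so $\mathcal D(n)>0$.

*Step 1: an atomic measure with negative determinant.* Take points $y_j$, $j\in\mathbb Z$, with spacing $0.6$. Place them so that $y_1,\dots,y_m$ lie in $\Omega$, with $m\ge1$, and the others lie outside $\overline\Omega$. Add the point $y_*=y_1-0.9$. Give $y_*$, $y_0$ and $y_1$ a large mass, and give the other points mass one. For this measure, $\mathcal D$ is the determinant of an $m\times m$ matrix.

For $i\ge2$, the window of $y_i$ contains exactly three atoms, so the fit interpolates. Hence

$$
(u-T_nu)(y_i)=\frac{2u(y_i)-u(y_{i-1})-u(y_{i+1})}{6\cdot0.6^2}.
$$

As the large mass tends to infinity, the fit in the window of $y_1$ tends to the interpolant at $y_*$, $y_0$ and $y_1$. Therefore

$$
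(u-T_nu)(y_1)\to-\frac{u(y_1)}{3\cdot0.9\cdot0.6}.
$$

The limiting matrix is block triangular. It has one negative diagonal entry and a positive definite tridiagonal block. So $\mathcal D<0$ for a sufficiently large mass, which we now fix.

*Step 2: a continuous density with zero determinant.* Mollify this measure at scale $\eta$ and add the constant density $\eta$. Every interval of length $1.9$ contains three of the $y_j$, so the kernels remain uniformly bounded as $\eta\to0$. No two atoms are at distance one, so the kernels converge uniformly near each pair of atoms in $\Omega$.

By Hadamard's inequality and dominated convergence, the Fredholm series converge. Thus $\mathcal D<0$ for small $\eta$. Along the segment joining this density to the constant density $1$, the determinant is continuous. It therefore vanishes at some continuous density $n$ that is bounded above and below.

For this density there is $u$ with $u=T_nu$ and $\|u\|_\Omega=1$. The equation shows that $u$ is continuous on $\overline\Omega$.

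*Step 3: the clouds.* Choose nodes so that consecutive intervals have equal $n$-measure, tending to zero. These clouds are quasi-uniform. Let $U$ be the nodal values of $u$, extended by zero. The sums defining the weights and $\mathcal L_hU$ are Riemann sums for the measure $n$, and they converge uniformly. Hence $\mathcal L_hU\to6(T_nu-u)=0$, while $\|U^\flat\|\to1$. ∎

On the same clouds, the volume-weighted scheme is stable and convergent by Theorem 3.11.

### 4.2. Discussions

The first-order estimate in Theorem 3.11(ii) has the best order that a piecewise constant approximation on a quasi-uniform cloud can have in general. Part (iv) explains the second-order convergence to smooth local solutions at fixed $\delta/h$.

For the class of admissible perturbations, some viscosity of order $\varepsilon\delta$ is needed in the equation of motion. In the scalar case, let $P$ be a convolution with an odd kernel whose moments vanish up to order $k$. Its symbol is purely imaginary, of size $\varepsilon\delta^{-2}$ at frequencies of order $1/\delta$. For small $\varepsilon$, some plane waves then grow at a rate of order $\varepsilon/\delta$ unless $\nu\gtrsim\varepsilon\delta$. We do not claim that every cloud produces such growth.

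The theory has three main limitations.

- The constant $M$ depends on the model, on $\mathcal Q$, on the domain and, for singular kernels, on the separation constant. We have not computed it, and we do not assert that the common choice $\delta=3h$ is covered.
- The space $\mathcal Q$ must contain the constants and consist of bounded functions. Implementations that use other constraint spaces need their own check of Definition 2.1.
- We treat linear models with Dirichlet volume constraints. Free surfaces and broken bonds are not covered.

## 5. Conclusion

Approximating the interaction neighborhoods at a fixed relative accuracy need not destroy the local limit. It suffices that the error be below a fixed threshold and vanish on quadratic polynomials. Neither symmetry, a maximum principle, nor a grid structure is needed.

As a consequence, volume-weighted optimization-based quadrature is stable and asymptotically compatible for nonlocal diffusion and linear peridynamics on arbitrary point clouds, with $\delta/h$ fixed. Its error is controlled uniformly in the horizon, and the result extends to dynamics with a vanishing viscosity. Explicit values of the threshold, traction conditions and nonlinear models remain open.
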